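\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}

\def\Z{{\mathbb Z}}
\def\a{\alpha}
\def\la{\lambda}
\def\ord{{\rm ord}}
\def\rk{{\rm rank}\,}

\title{On intersections of many additive shifts\\ of a multiplicative subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
The bound of Shkredov and Vyugin for the intersection of additive shifts of a multiplicative
subgroup $R\subseteq\Z/p\Z$ approaches $|R|^{1/2}$ as the number of shifts grows, but never goes
below it. We show that polylogarithmically many shifts are enough to pass the square root.
For every proper subgroup $R$ and any $k\ge 200\log^3|R|$ distinct nonzero residues
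$\mu_1,\dots,\mu_k$ we prove that
$$|R\cap(R+\mu_1)\cap\dots\cap(R+\mu_k)|\ll (|R|/k)^{1/2}\log^{7/2}|R|\,.$$
The same bound, multiplied by $|R|$, holds for the sum over all dilations of the shifts.
No relation between $|R|$ and $p$ is assumed.
}

\section{Introduction.}

Throughout, $p$ is a prime, $\Z_p=\Z/p\Z$, and $R$ is a subgroup of $\Z_p^*$ with at least two
elements. Garcia and Voloch \cite{GV} showed that $|R\cap(R+\mu)|\le 4|R|^{2/3}$ for $\mu\ne0$
and $|R|<(p-1)/((p-1)^{1/4}+1)$. Heath--Brown and Konyagin \cite{HBK} obtained bounds of this
strength by Stepanov's method \cite{St}. Shkredov and Vyugin \cite{SV} passed to several shifts.
Their main theorem states that for distinct nonzero $\mu_1,\dots,\mu_k$ and a union
$Q\subseteq\Z_p^*$ of cosets of $R$,
\begin{equation}\label{f:SV}
\sum_{\la\in Q}|R\cap(R+\la\mu_1)\cap\dots\cap(R+\la\mu_k)|
\le 4(k+1)\big(|Q|^{\frac1{2k+1}}+1\big)^{k+1}|R|\,,
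\end{equation}
as long as $|R|>k2^{2k+4}$, $|Q|<((|R|/k)^{1/2k}-1)^{2k+1}$ and
$p\ge4k|R|(|Q|^{\frac1{2k+1}}+1)$. For $Q=R$ this bounds a single intersection by
$O_k(|R|^{\frac12+\frac1{4k+2}})$. A version for different subgroups is given in \cite{VSS}.

Inequality (\ref{f:SV}) uses at most $\frac12\log|R|$ shifts, and its exponent stays above $1/2$.
The known ways of going below $|R|^{1/2}$ need polynomially many shifts. The theorem of Hanson
and Petridis \cite{HP} bounds the intersection by $|R|/(k+1)$, which does so for $k>|R|^{1/2}$.
Recently Cochrane \cite{C} proved that $A+B\subseteq R\ne\Z_p^*$ implies
$\min\{|A|,|B|\}<10|R|^{2/5}$. With other parameters his argument bounds the intersection by
$O((|R|/k)^{2/3})$ when $k\gg|R|^{1/4}$, and this is exactly the range in which such a bound is
below the square root. Our main result is the following.

\begin{theorem}\label{t:main}
Let $R\ne\Z_p^*$ be a multiplicative subgroup, and let $\mu_1,\dots,\mu_k$ be distinct nonzero
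residues, $k\ge200\log^3|R|$. Then for every set $Q\subseteq\Z_p^*$,
\begin{multline}\label{f:main}
\sum_{\la\in Q}|R\cap(R+\la\mu_1)\cap\dots\cap(R+\la\mu_k)|\\
\ll\frac{|R|^{3/2}\log^3|R|}{k^{1/2}}\left(1+\Big(\frac{|R|\log|R|}{p}\Big)^{1/2}\right).
\end{multline}
\end{theorem}

The right--hand side does not depend on $Q$, and the restrictions on $|Q|$ and $p$ in
(\ref{f:SV}) have disappeared.

\begin{corollary}\label{c:main}
Under the assumptions of Theorem \ref{t:main},
$$|R\cap(R+\mu_1)\cap\dots\cap(R+\mu_k)|\ll(|R|/k)^{1/2}\log^{7/2}|R|\,.$$
If $|R|\le p/\log p$, then $7/2$ can be replaced by $3$.
\end{corollary}

So the intersection is $o(|R|^{1/2})$ as soon as $k/\log^7|R|\to\infty$, and $|R|^{\varepsilon}$
shifts give the exponent $\frac{1-\varepsilon}2+o(1)$. In general, at least logarithmically many
shifts are necessary. Indeed, the average size of the intersection over all sets of $k$ shifts is
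$|R|\binom{|R|-1}{k}/\binom{p-1}{k}$. For the subgroup of squares and
$k\le(\frac12-\varepsilon)\log p$ this is $\gg p^{1/2+\varepsilon}$.

One expects the bound $|R|^{\varepsilon}$ for $|R|\le p^{1/2}$ already with one shift. We do not
prove this, and for fixed $k$ and $Q=R$ we do not improve (\ref{f:SV}). For fixed $k\ge3$ and
larger sets $Q$, a change of variables gives a power saving in (\ref{f:SV}); see
Statement \ref{s:fixed}.

We follow Stepanov's scheme as in \cite{SV}, but replace the auxiliary polynomial by a vector of
polynomials with common coefficients,
$$\Psi_\a(x)=\sum_{u\in M^r}u^\a c_u(x)\prod_{i=1}^r(x-u_i)^{|R|+J}\,,$$
where $M=\{0,\mu_1,\dots,\mu_k\}$ and $r$ is at most $\log|R|$. The case $r=1$, with this
shifted exponent, goes back to \cite{HP}. The multipliers $u^\a$ and the recurrence that makes
them cheap (Lemma \ref{l:span}) were introduced for $r=2$ by Cochrane \cite{C}. From \cite{C} we
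also take the idea of studying a linear relation near the points of $M$ with the Wronskian bound
of Guruswami and Kopparty \cite{GK}. The new ingredient is Proposition \ref{p:rank}, a rank
estimate for an arbitrary number of factors. It is proved by an induction in which the losses
add up instead of multiplying, and this is what keeps $k$ polylogarithmic.

Section \ref{s:orders} contains three lemmas on orders of vanishing. They are used in
Section \ref{s:rank} to prove the rank estimate. Theorem \ref{t:main} is proved in
Section \ref{s:proof}, and Section \ref{s:appl} gives some consequences.

Logarithms are to base $2$. Constants in $\ll$ are absolute unless a subscript is shown. We write
$K=\Z_p(x)$, and $\ord_u$ is the order of vanishing at $x=u$. The Hasse derivatives
$F^{[n]}=\partial^{[n]}F$ are defined by $F(x+h)=\sum_nF^{[n]}(x)h^n$. The corank of a matrix is
the number of its columns minus its rank. Finally, $u^\a=\prod_iu_i^{\a_i}$, with $0^0=1$.

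\section{On orders of vanishing.}\label{s:orders}

\begin{lemma}\label{l:minor}
Let $A$ be a matrix over $\Z_p[x]$ with $Z$ columns, and let $u\in\Z_p$, $G\ge1$. Suppose that
$\kappa$ vectors $\xi\in\Z_p[x]^Z$, linearly independent modulo $x-u$, satisfy
$A\xi\equiv0\pmod{(x-u)^G}$. Then every $\rho\times\rho$ minor $\Delta$ of $A$ has
$\ord_u\Delta\ge G(\kappa+\rho-Z)$.
\end{lemma}

\begin{proof}
Complete the vectors to a square matrix $\Xi$ that is invertible over the local ring at $u$.
Among any $\rho$ columns of $A\Xi$, at least $\kappa+\rho-Z$ are divisible by $(x-u)^G$. This
proves the claim for $A\Xi$. The Cauchy--Binet formula transfers it to $A=(A\Xi)\Xi^{-1}$.
\end{proof}

The next lemma is the Wronskian argument of \cite{GK}, in the form used in \cite[\S4.3]{C}.

\begin{lemma}\label{l:GK}
Let $c(x,z)\ne0$ be a polynomial over $\Z_p$ with $\deg_xc\le h$ and $\deg_zc<E$. Then for every
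set $M\subseteq\Z_p$ of size $m\ge1$ and every $N\ge1$,
$$\frac1{mN}\sum_{u\in M}\min\{N,\ord_uc(x,u)\}\le\frac Em+\frac EN+\frac{Eh}{mN}+\frac hp\,.$$
\end{lemma}

\begin{proof}
We may assume that $h<p$. The coefficients of $c$ with respect to $z$ span a subspace of
$\Z_p[x]$ of dimension $b\le E$. Take a basis whose elements have distinct degrees, and let $W$
be its Wronskian. The degrees are distinct modulo $p$, so the top coefficient of $W$ is a nonzero
multiple of a nonzero Vandermonde determinant. Thus $W\ne0$ and $\deg W\le Eh$.

Fewer than $E$ values of $u$ have $c(x,u)=0$, and they contribute at most $EN$ to the sum. For
any other $u$ the polynomial $c(x,u)$ can be included in a basis, whence
$\ord_uc(x,u)\le\ord_uW+E$. So the sum is at most $EN+Eh+Em$.
\end{proof}

The third lemma says that a differential system has few approximate solutions of high order at a
point, unless its leading coefficient is very degenerate there.

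\begin{lemma}\label{l:local}
Let $n,L,T$ be positive integers with $n\le T$ and $T+L<p$. Let
$P=\sum_{l\le n}C_l(x)\partial^{[l]}$, where the $C_l$ are $\rho\times\rho$ matrices over
$\Z_p[x]$. Suppose that $C_n$ is triangular and that its diagonal entries have orders
$v_1,\dots,v_\rho\le L$ at $x=0$. Then the linear map
$$\Phi\mapsto x^{n-T}P(x^T\Phi)$$
of the space $(\Z_p[x]/(x^L))^\rho$ has corank at most $3V$, where $V=v_1+\dots+v_\rho$.
\end{lemma}

\begin{proof}
Write $C_l=\sum_eC_{l,e}x^e$. Since $x^{n-T}\partial^{[n-s]}x^{T+i}=\binom{T+i}{n-s}x^{i+s}$, the
map is well defined and block lower triangular. Its block from $x^i$ to $x^{i'}$, where
$0\le i\le i'<L$, equals
$$\sum_{s}\binom{T+i}{n-s}C_{n-s,\,i'-i-s}\,,\qquad0\le s\le\min\{n,i'-i\}\,.$$
Put $\tau_0=T-n$. Multiply the $i'$th block row by $n!\,(\tau_0+i')!$ and divide the $i$th block
column by $(T+i)!$. These factors are nonzero modulo $p$. The block becomes $b_{i',i}(\tau_0)$,
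where
$$b_{i',i}(\tau)=\sum_s\frac{n!}{(n-s)!}\,(\tau+i+s+1)\cdots(\tau+i')\,C_{n-s,\,i'-i-s}\,.$$
This formula makes sense for all $i'\ge i\ge0$, and we put $b_{i',i}=0$ for $i'<i$. The
polynomial $b_{i',i}(\tau)$ has degree at most $i'-i$, and its coefficient of $\tau^{i'-i}$ is
$C_{n,i'-i}$. Also $b_{i'+l,i+l}(\tau-l)=b_{i',i}(\tau)$.

Consider the larger matrix $B(\tau)=(b_{i',i}(\tau))_{0\le i,i'<2L}$. Its rows and columns are
indexed by pairs $(i,\nu)$ with $1\le\nu\le\rho$. Let $\Delta(\tau)$ be the minor with the
columns $i<2L-v_\nu$ and the rows $i'\ge v_\nu$. It has size $2L\rho-V$ and degree at most
$$d=\sum_\nu v_\nu(2L-v_\nu)\le2LV\,.$$
The coefficient of $\tau^d$ in $\Delta$ is the same minor of the matrix of multiplication by
$C_n$ modulo $x^{2L}$. That minor is block triangular with respect to $\nu$. Its $\nu$th diagonal
block comes from multiplication by $x^{v_\nu}$ times a unit, and so is invertible. Hence
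$\Delta\ne0$.

Let $\kappa$ be the corank to be estimated. For $0\le l<L$ the matrix $B(\tau_0-l)$ is block
triangular, and our rescaled $L\rho\times L\rho$ matrix is its diagonal block with indices
$l,\dots,l+L-1$. A block triangular matrix with square diagonal blocks has corank at least that
of each of them. So $B(\tau_0-l)$ has corank at least $\kappa$. By Lemma \ref{l:minor}, $\Delta$
vanishes to order at least $\kappa-V$ at each of the $L$ distinct points $\tau_0-l$. Therefore
$L(\kappa-V)\le2LV$.
\end{proof}

\section{On the rank of a system of polynomials.}\label{s:rank}

Fix a set $M\subseteq\Z_p$ of size $m$ and positive integers $T,D,E$. Let $I=\{0,\dots,E-1\}$.
For $j\ge0$, $0\le a<D$ and $u\in M^j$ put
$$F_{a,u}(x)=x^a(x-u_1)^T\cdots(x-u_j)^T\,.$$
The coordinates of $u$ may coincide. The following proposition takes the place of the linear
independence result \cite[Proposition 3.2]{SV}.

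\begin{proposition}\label{p:rank}
Let $r\ge1$ and $N=2^rD$. Suppose that
$$D\ge100E\,,\quad m\ge\max\{200r^3,120r^2E\}\,,\quad N\le T\,,\quad T+N<p\,,\quad90rN\le p\,.$$
Then the vectors $(u^\a F_{a,u})_{\a\in I^r}$, where $0\le a<D$ and $u\in M^r$, span a
$\Z_p$--space of dimension at least $NE^r/2$.
\end{proposition}

For $D\le N\le T$ let $A_j(N)$ be the matrix whose rows are indexed by the pairs $(a,u)$ with
$u\in M^j$, whose columns are indexed by the pairs $(n,\a)$ with $0\le n<N$, $\a\in I^j$, and
whose entries are
$$u^\a F_{a,u}^{[n]}(x)\prod_{i=1}^j(x-u_i)^{N-T}\,.$$
These entries are polynomials of degree at most $D+jN$. Define the relative corank
$$\delta_j(N)=1-\frac{\rk_KA_j(N)}{NE^j}\,.$$
The matrix $A_0(D)$ is unitriangular, so $\delta_0(D)=0$. We show that one more factor allows us
to double the number of derivatives at a small additive cost.

\begin{lemma}\label{l:step}
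Let $j\ge1$, $D\le N$, $2N\le T$, $T+N<p$, and let $G$ be an integer with $1\le G<N$. Then
$$\delta_j(2N)\le\delta_{j-1}(N)+\frac GN+\frac{jN}{mG}+\frac{3E}N+\frac{12jE}m+\frac{9jN}p\,.$$
\end{lemma}

\begin{proof}
Put $q=E^{j-1}$, $\delta=\delta_j(2N)$ and $L=N-G$. The matrix $A_j(2N)$ has $Z=2NqE$ columns and
corank $\delta Z$, and its entries have degree at most $3jN$. Write the elements of $M^j$ as
$(y,z)$ with $y\in M^{j-1}$, $z\in M$. A polynomial vector in the kernel of $A_j(2N)$ is the same
thing as an operator
$$P=\sum_{n<2N}\ \sum_{\a\in I^{j-1}}y^\a c_{n,\a}(x,z)\,\partial^{[n]}\,,\qquad\deg_zc_{n,\a}<E\,,$$
such that $PF_{a,(y,z)}=0$ for all $a,y,z$. We call such an operator a relation.

\medskip
\noindent{\it Step 1: relations with leading coefficients of low degree.}
Fix a linear order on $I^{j-1}$, and order the pairs $(n,\a)$ first by $n$ and then by $\a$. The
leading pair of $P\ne0$ is the largest pair with $c_{n,\a}\ne0$, and this $c_{n,\a}$ is the
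leading coefficient. The leading coefficients of the relations with leading pair $(n,\a)$ form,
together with $0$, a submodule ${\cal T}_{n,\a}$ of $\Z_p[x]^E$. Let $\rho_{n,\a}\le E$ be its
rank, so that $\sum\rho_{n,\a}=\delta Z$. If $\rho_{n,\a}>0$, let $h_{n,\a}$ be the least
$x$--degree of a nonzero element of ${\cal T}_{n,\a}$. Otherwise put $h_{n,\a}=0$.

Let $H$ be large, and consider the $\Z_p$--space of relations of $x$--degree less than $H$. It
suffices to impose the equations for $Z-\delta Z$ rows that span the row space, and each row
gives at most $H+3jN$ linear conditions. So the dimension of this space is at least
$\delta ZH-3jNZ$. On the other hand, elements of ${\cal T}_{n,\a}$ of the same degree whose top
coefficients are independent over $\Z_p$ are independent over $K$. Hence the elements of degree
less than $H$ in ${\cal T}_{n,\a}$ form a space of dimension at most $\rho_{n,\a}(H-h_{n,\a})$.
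Summing over the leading pairs and comparing the two bounds, we get
$$\sum_{n,\a}\rho_{n,\a}h_{n,\a}\le3jNZ\,.$$

Put $w_\a=(2NE)^{-1}\sum_n\rho_{n,\a}\in[0,1]$. From now on, sums with the weight $w_\a$ run over
the $\a$ with $w_\a>0$. For these $\a$ let $h_\a$ be the minimum of $h_{n,\a}$ over the $n$ with
$\rho_{n,\a}>0$. Then
\begin{equation}\label{f:weights}
\sum_\a w_\a=\delta q\,,\qquad\sum_\a w_\a h_\a\le3jNq\,.
\end{equation}
Composing a relation of order $n<2N-1$ with $d/dx$ on the left gives a relation of order $n+1$,
and the coefficients of top order are multiplied by $n+1\ne0$. So for each $\a$ with $w_\a>0$
there is a relation $P_\a$ with leading pair $(2N-1,\a)$ whose leading coefficient $c_\a(x,z)$
has $x$--degree $h_\a$.

\medskip
\noindent{\it Step 2: restriction to a point of $M$.}
Fix $u\in M$ and put $U=x-u$. Let $\kappa(u)$ be the dimension of the space of vectors
$(\gamma_{i,\a})\in\Z_p^{Lq}$ such that
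\begin{equation}\label{f:point}
\sum_{i<L}\ \sum_{\a\in I^{j-1}}\gamma_{i,\a}\,y^\a F^{[i]}_{a,y}(u)=0
\qquad\mbox{for all }0\le a<D,\ y\in M^{j-1}\,.
\end{equation}
Put $v_\a(u)=\min\{N,\ord_uc_\a(x,u)\}$, and let $S$ be the set of $\a$ with $w_\a>0$ and
$3v_\a(u)<L$. For $\a\in S$, substitute $z=u$ in $P_\a$ and write the result as
$\sum_{\a'}y^{\a'}P_{\a\a'}$. Since $F_{a,(y,u)}=U^TF_{a,y}$, we have
$$U^{2N-1-T}\sum_{\a'\in I^{j-1}}P_{\a\a'}\big(U^Ty^{\a'}F_{a,y}\big)=0\,,\qquad\a\in S\,.$$
The coefficients of $U^0,\dots,U^{L-1}$ in these identities are $L|S|$ equations of the form
(\ref{f:point}), with coefficients $\gamma$ that do not depend on $a,y$.

Their rank does not increase if we keep only the terms with $\a'\in S$. The square system
$(P_{\a\a'})_{\a,\a'\in S}$ has order $2N-1$, and its leading matrix is triangular with diagonal
entries $c_\a(x,u)$. Lemma \ref{l:local}, applied in the variable $U$, gives
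$$\kappa(u)\ge\sum_{\a\in S}(L-3v_\a(u))\ge\sum_\a w_\a(L-3v_\a(u))\,.$$
Now average over $u\in M$. By Lemma \ref{l:GK} and (\ref{f:weights}),
\begin{equation}\label{f:lower}
\frac1{mNq}\sum_{u\in M}\kappa(u)\ge\delta-\frac GN
-3\left(\frac Em+\frac EN+\frac{3jE}m+\frac{3jN}p\right).
\end{equation}

\medskip
\noindent{\it Step 3: comparison with the system of $j-1$ factors.}
Given a solution $\gamma$ of (\ref{f:point}), define
$$\xi_{n,\a}=\sum_{i\le n,\ i<L}\gamma_{i,\a}\binom ni(-U)^{n-i}\,,\qquad0\le n<N\,.$$
Modulo $U$ the vector $\xi$ is $\gamma$ padded with zeros. Taylor's formula reads
$F^{[i]}(u)=\sum_{n\ge i}\binom niF^{[n]}(x)(-U)^{n-i}$. Together with (\ref{f:point}) it gives
\begin{equation}\label{f:tail}
\sum_{n<N,\,\a}\xi_{n,\a}y^\a F^{[n]}_{a,y}
=-\sum_{i<L,\,\a}\gamma_{i,\a}y^\a\sum_{n\ge N}\binom niF^{[n]}_{a,y}\,(-U)^{n-i}\,.
\end{equation}
Suppose that $u$ occurs $e$ times among the coordinates of $y$. If $e=0$, the right--hand side of
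(\ref{f:tail}) is divisible by $U^{N-L}$, and the normalizing factor of the row $(a,y)$ is a unit
at $u$. If $e\ge1$, the right--hand side is divisible by $U^{eT-L}$, and the normalizing factor
has order $e(N-T)$ at $u$. Their product then has order at least $eN-L\ge G$. In both cases
$A_{j-1}(N)\,\xi\equiv0\pmod{U^G}$.

Let $\Delta$ be a nonzero minor of $A_{j-1}(N)$ of the largest size, which is
$Nq(1-\delta_{j-1}(N))$. The entries have degree at most $jN$, so $\deg\Delta\le jN^2q$. By
Lemma \ref{l:minor},
$$\ord_u\Delta\ge G\big(\kappa(u)-Nq\,\delta_{j-1}(N)\big)\qquad\mbox{for all }u\in M\,.$$
Summing over $u$, we obtain
$$\frac1{mNq}\sum_{u\in M}\kappa(u)\le\delta_{j-1}(N)+\frac{jN}{mG}\,.$$
Combining this with (\ref{f:lower}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rank}]
For $j=1,\dots,r$ apply Lemma \ref{l:step} with $2^{j-1}D$ in place of $N$ and with
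$G=\lceil2^{j-1}D/(20r)\rceil$. Adding the resulting inequalities, we get
$$\delta_r(N)\le\Big(\frac1{20}+\frac2D\Big)+\frac{20r^3}m+\frac{6E}D+\frac{12r^2E}m+\frac{9rN}p
\le0.43\,.$$
So $A_r(N)$ has at least $NE^r/2$ rows that are independent over $K$. A linear dependence over
$\Z_p$ among the corresponding vectors $(u^\a F_{a,u})_\a$ would persist after differentiation
and give a dependence among these rows. Hence these vectors are independent.
\end{proof}

\section{Proof of the main theorem.}\label{s:proof}

Let $t=|R|$. For $M\subseteq\Z_p$ let $X(M)$ be the set of $b\in\Z_p\setminus M$ such that all
the differences $b-\mu$, $\mu\in M$, lie in one coset of $R$. Equivalently, $(b-\mu)^t$ does not
depend on $\mu\in M$.

For $u=(u_1,\dots,u_r)$ put $U_i=x-u_i$, and define $W_n(x,u)$ by
$$w(h)=\prod_{i=1}^r\Big(1-\frac h{U_i}\Big)^{-t}=\sum_{n\ge0}W_n(x,u)h^n\,.$$
Thus $W_n$ is a form of degree $n$ in $U_1^{-1},\dots,U_r^{-1}$. For $r=2$ the next lemma is in
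\cite[\S3.2]{C}.

\begin{lemma}\label{l:span}
Let $1\le J<p$. The functions $u\mapsto u^\a W_n(x,u)$, where $\a\in I^r$ and $0\le n<J$, span a
space of dimension at most $E^r+rJE^{r-1}$ over $K$.
\end{lemma}

\begin{proof}
Let $\Pi(h)=\prod_i(U_i-h)=\sum_l\pi_lh^l$. Each $\pi_l$ has degree at most one in each $U_i$,
and $\pi_0=U_1\cdots U_r$. Comparing the coefficients of $h^{n-1}$ in $\Pi w'=-t\,\Pi'w$, we find
\begin{equation}\label{f:rec}
n\,U_1\cdots U_r\,W_n=-\sum_{l\ge1}(n-l+tl)\,\pi_l\,W_{n-l}\,,
\end{equation}
where terms with a negative index are zero. Over $K$, the monomials $u^\a$ and the monomials
$U^\a$ with $\a\in I^r$ span the same space. If $1\le n<J$ and all $\a_i\ge1$, then (\ref{f:rec})
expresses $U^\a W_n$ through the functions $U^{\a'}W_{n'}$ with $\a'\in I^r$ and $n'<n$. So each
$n\ge1$ increases the dimension by at most $E^r-(E-1)^r\le rE^{r-1}$.
\end{proof}

\begin{lemma}\label{l:main}
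Let $R\ne\Z_p^*$, and let $M\subseteq\Z_p$ have size $m$, where $200\log^3t\le m\le t$. Then
$$|X(M)|\ll\Big(\frac tm\Big)^{1/2}\log^3t\,\left(1+\Big(\frac{t\log t}p\Big)^{1/2}\right).$$
\end{lemma}

\begin{proof}
For $\mu\ne\mu'$ the polynomial $(x-\mu)^t-(x-\mu')^t$ is nonzero. Hence $|X(M)|\le t$, and we
may assume that $t$ is large. Note also that $t<p/2$. Put
$$\ell=\log t\,,\qquad E=\Big\lfloor\frac m{120\ell^2}\Big\rfloor\,,\qquad D=100E\,,\qquad
N_*=\min\Big\{t,\frac p{90\ell}\Big\}\,,$$
$$r=\lfloor\log(N_*/D)\rfloor\,,\qquad N=2^rD\,,\qquad
J=\Big\lfloor\frac{\sqrt{NE}}{3r}\Big\rfloor\,,\qquad T=t+J\,.$$
Since $N_*\ge t/(45\ell)$ and $m\le t$, we have $N_*/D\gg\ell$. So $12\le r\le\ell$ and
$N_*/2<N\le N_*$. Further, $\sqrt{NE}=10\cdot2^{r/2}E\ge6r$, which gives
\begin{equation}\label{f:J}
rJ\ge\sqrt{NE}/6\ge D\ge E\,,\qquad J\le N/30\le t/30\,.
\end{equation}
It follows that all the assumptions of Proposition \ref{p:rank} hold.

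Let $c_u\in\Z_p[x]$, $u\in M^r$, be polynomials of degree less than $D$, and put
$$\Psi_\a(x)=\sum_{u\in M^r}u^\a c_u(x)\,(U_1\cdots U_r)^{t+J}\,,\qquad\a\in I^r\,.$$
By Proposition \ref{p:rank}, the linear map $(c_u)\mapsto(\Psi_\a)$ has rank at least $NE^r/2$.
We impose the conditions
\begin{equation}\label{f:cond}
\sum_{u\in M^r}u^\a c_u(x)\,(U_1\cdots U_r)^JW_n(x,u)=0\,,\qquad\a\in I^r,\quad0\le n<J\,.
\end{equation}
By Lemma \ref{l:span}, all of them follow from at most $E^r+rJE^{r-1}$ of them. Each left--hand
side is a polynomial in $x$ of degree less than $D+rJ$. So, by (\ref{f:J}), the number of linear
equations over $\Z_p$ is at most
$$(E^r+rJE^{r-1})(D+rJ)\le4r^2J^2E^{r-1}\le\tfrac49NE^r\,.$$
This is less than the rank of our map. Hence (\ref{f:cond}) has a solution for which some
$\Psi_\a$ is not the zero polynomial.

Let $b\in X(M)$, and let $\sigma$ be the common value of $(b-\mu)^t$, $\mu\in M$. We have
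$1-(x-b)/U_i=(b-u_i)/U_i$, and the $U_i$ are units at $x=b$. Therefore, for every $u\in M^r$,
$$(U_1\cdots U_r)^t\equiv\sigma^r\sum_{n<J}W_n(x,u)(x-b)^n\pmod{(x-b)^J}\,.$$
The number $\sigma$ does not depend on $u$, so (\ref{f:cond}) shows that $\ord_b\Psi_\a\ge J$.
Since $\deg\Psi_\a<D+r(t+J)\le2rt$, we conclude that
$$|X(M)|\le\frac{2rt}J\le\frac{12r^2t}{\sqrt{NE}}\ll\frac{\ell^3t}{\sqrt{N_*m}}\,.$$
It remains to substitute the value of $N_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $M=\{0,\mu_1,\dots,\mu_k\}$. For $\la\ne0$, an element $x$ belongs to
$R\cap(R+\la\mu_1)\cap\dots\cap(R+\la\mu_k)$ if and only if $b=x/\la$ satisfies
$b-M\subseteq\la^{-1}R$. Each $b\in X(M)$ has this property for exactly $t$ values of $\la$.
Hence
\begin{equation}\label{f:identity}
\sum_{\la\in\Z_p^*}|R\cap(R+\la\mu_1)\cap\dots\cap(R+\la\mu_k)|=t\,|X(M)|\,.
\end{equation}
If $k+1>t$, then $X(M)$ is empty. Otherwise we apply Lemma \ref{l:main}.
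\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Take $Q=R$ in (\ref{f:main}). All $|R|$ terms of the sum are equal.
\end{proof}

\section{On sumsets in subgroups and on a fixed number of shifts.}\label{s:appl}

In Lemma \ref{l:main} the coset may depend on the point. So the lemma applies both to sumsets in
$R$ and to product sets in a shift of $R$, and the two sets may have very different sizes.

\begin{corollary}\label{c:sumsets}
Let $R\ne\Z_p^*$, and let $A,B\subseteq\Z_p$ be nonempty, with $|A|\ge200\log^3|R|$. Suppose that
$A+B\subseteq R$, or that $0\notin B$ and $AB+\la\subseteq R$ for some $\la\ne0$. Then
$$|A||B|^2\ll|R|\log^7|R|\,.$$
\end{corollary}

\begin{proof}
In both cases $|A|\le|R|$. In the first case $B\subseteq X(-A)$. In the second case
$\la/b+A\subseteq b^{-1}R$ for $b\in B$, so $\{\la/b:b\in B\}\subseteq X(-A)$. Now apply
Lemma \ref{l:main}.
\end{proof}

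In particular, $A+B\subseteq R$ implies $\min\{|A|,|B|\}\ll|R|^{1/3}\log^{7/3}|R|$, to be
compared with the exponent $2/5$ in \cite{C}.

Finally, identity (\ref{f:identity}) is also useful when $k$ is fixed.

\begin{statement}\label{s:fixed}
Let $k\ge3$, let $\mu_1,\dots,\mu_k$ be distinct nonzero residues, and suppose that
$p\ge4k|R|^{2k/(2k-1)}$. Then
$$\sum_{\la\in\Z_p^*}|R\cap(R+\la\mu_1)\cap\dots\cap(R+\la\mu_k)|\ll_k|R|^{1+\frac k{2k-1}}\,.$$
\end{statement}

\begin{proof}
We use \cite[Lemma 4.1]{SV} for a single set. It states that if $n\ge2$, $nB^{2n}<t<B^{2n+1}$ and
$p\ge(2nB+2)t$, then for nonzero $\xi_i$ and distinct nonzero $\nu_i$,
$$|\xi_0R\cap(\xi_1R+\nu_1)\cap\dots\cap(\xi_nR+\nu_n)|\le\frac{(n+1)tB}{\lfloor t/(2B^n)\rfloor}\,.$$
Let $M=\{0,\mu_1,\dots,\mu_k\}$. If $b\in X(M)$, then $b^{-1}-\mu_i^{-1}\in-\mu_i^{-1}R$ for
$i=1,\dots,k$. So the map $b\mapsto b^{-1}-\mu_1^{-1}$ embeds $X(M)$ in a set of the above form
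with $n=k-1$. We may assume that $t$ is large in terms of $k$. Taking
$B=\lfloor t^{1/(2k-1)}\rfloor+1$, we get $|X(M)|\ll_kt^{k/(2k-1)}$, and (\ref{f:identity})
completes the proof.
\end{proof}

This saves a power in (\ref{f:SV}) whenever $|Q|\ge|R|^{1+\frac1{(2k-1)(k+1)}+\varepsilon}$. For
comparison, (\ref{f:SV}) allows $|Q|$ up to about $|R|^{1+\frac1{2k}}$.

\end{document}
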